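\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\rank{\mathrm{rank}}

\begin{document}

\title[Symmetric chains in cyclic quotients]
{A short proof of symmetric chain decomposition for cyclic quotients of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given that the lowering map of Hersh and Schilling decomposes the quotient of a Boolean algebra by a cyclic group into symmetric chains. The map is inverted explicitly: the pair of parentheses it creates is the outermost one around the first letter of the new Lyndon word. If only the existence of a decomposition is wanted, Lyndon words can be dropped as well.
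\end{abstract}

\maketitle

\section{Introduction}

Griggs, Killian and Savage~\cite{GKS} decomposed the quotient $B_n/C_n$ of a Boolean algebra by a cyclic group into symmetric chains for prime $n$, using the parenthesis matching of Greene and Kleitman~\cite{GK}. Jordan~\cite{J} proved that a decomposition exists for every $n$. Hersh and Schilling~\cite{HS} obtained one from an explicit map $\phi$, a cyclic version of the lowering operator of an $\mathfrak{sl}_2$ crystal. We give a short, self-contained proof of their theorem, for the same map $\phi$.

Our proof rests on one observation. Above the middle of the poset, $\phi$ changes an unmatched $1$ to a $0$ and so creates a new pair of parentheses. This pair can be recognized in the image, because it is the outermost pair around the first letter of the Lyndon word. Thus $\phi$ is injective, and the symmetric chains are the paths of $\phi$ joined to their mirror images.

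The cyclic matching, the map $\phi$ and the mirror image all come from~\cite{HS}. Injectivity is proved there by a two-case study of the segment on which two supposed preimages differ, followed by separate arguments for the middle ranks and the lower half. After their main theorem, Hersh and Schilling note a restriction on how the start of the Lyndon word can move \cite[Proposition~3.1]{HS}, and use it to redescribe their chains. We reprove this restriction by comparing two powers of $2$. What is new is that it yields the inverse of $\phi$, so that the case analysis is not needed.

Two other proofs of existence are known to us. Duffus, McKibben-Sanders and Thayer~\cite{DMT} shortened Jordan's argument by pruning the Greene--Kleitman chains in order of decreasing length. Two lemmas, each proved by cases, show that the pruned chains are symmetric; the first is a form of Lemma~\ref{pairs}(1) below. Dhand~\cite{Dh} used an induction on the block codes of~\cite{GKS} to treat $P^n/C_n$ for every poset $P$ with a symmetric chain decomposition. Our argument needs no pruning, no block codes, and no decomposition of $B_n$ or of a product of chains.

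The whole proof is in Section~\ref{main}. Section~\ref{crystals} recovers the crystal description of the chains. Section~\ref{gaps} gives a different lowering map, whose injectivity is even easier to see, and which also yields Dhand's theorem.

\section{Symmetric chain decomposition}\label{main}

We read the positions of a word $w=w_1\dots w_n\in\{0,1\}^n$ around a circle. The elements of $B_n/C_n$ are the {\it necklaces} $[w]$, that is, words up to rotation. A necklace covers those obtained from it by changing a $1$ to a $0$. Its rank is its number of $1$'s, and its {\it weight} is its number of $1$'s minus its number of $0$'s. A chain is {\it symmetric} if its weights are $d,d-2,\dots,-d$ for some $d\ge 0$.

\begin{definition}
Given a word, repeatedly delete a $0$ together with a $1$ that immediately follows it on the circle of remaining letters, until the remaining letters are all equal. Two letters deleted together form a {\it pair}, and the letters never deleted are {\it free}. The {\it arch} of a pair is the interval of positions running forward from its $0$ to its $1$, inclusive.
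\end{definition}

The pairs do not depend on the order of deletion. Indeed, no letter lies in two deletable pairs at once, so a deletable pair stays deletable until it is deleted. Every run therefore deletes it and can be reordered to delete it first, and we may induct on the number of letters. In particular, the pairs rotate with the word. Note that no arch contains a free letter, and that a word of weight $d\ge0$ has exactly $d$ free letters, all $1$'s.

Following~\cite{HS}, the {\it Lyndon word} of a necklace is its lexicographically first rotation for the order $1\prec 0$; periodic words are allowed. Equivalently, it is the rotation that is largest as a binary numeral.

\begin{definition}[\cite{HS}]
On a necklace of positive weight, $\phi$ changes the last free letter of the Lyndon word from $1$ to $0$. Start from a necklace of nonnegative weight that does not arise in this way, and apply $\phi$ until the weight is $0$ or $-1$. From there on, $\phi$ {\it undoes} the pairs created during the descent, the most recent first, by changing the $1$ of the pair to a $0$. It stops when all of them have been undone.
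\end{definition}

That the second rule is unambiguous is part of Theorem~\ref{scd}.

\begin{example}\label{running}
The Lyndon word $1\underline{111}0001110$ has pairs in positions $(7,8)$, $(6,9)$, $(5,10)$ and $(11,1)$; its free letters are underlined. Applying $\phi$ gives $11\underline{1}00001110$, which has the additional pair $(4,2)$.
\end{example}

Write $w^*$ for the word obtained from $w$ by complementing every free letter.

\begin{lemma}\label{pairs}\mbox{}
\begin{enumerate}
\item The words $w$ and $w^*$ have the same pairs. Hence $[w]^*=[w^*]$ is an involution on necklaces that negates weight.
\item Let $w$ have weight at least $2$, let $i$ be a free position and $j$ the next free position on the circle, and let $w'$ be obtained by changing $w_i$ to $0$. Then the pairs of $w'$ are those of $w$ together with $(i,j)$. Each old arch lies inside the new arch or is disjoint from it. Moreover, changing position $j$ of $(w')^*$ from $1$ to $0$ gives $w^*$.
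\end{enumerate}
\end{lemma}

\begin{proof}
The deletions made in $w$ involve no free letter, so they can also be made in $w^*$ and in $w'$. In $w^*$ they leave equal letters, which proves (1). In $w'$ they leave a single $0$, at $i$, which is then paired with $j$. An old arch is an interval avoiding both $i$ and $j$, so it lies inside or outside the new arch. Finally, $w^*$ and $(w')^*$ agree on the old pairs, and on the free positions of $w$ both are $0$, except that $(w')^*$ has a $1$ at $j$.
\end{proof}

\begin{proposition}\label{inverse}
Let $u$ have weight at least $2$. In the Lyndon word of $\phi(u)$, the newly created arch is the longest arch containing the first letter. Changing its initial $0$ to a $1$ recovers $u$, so $\phi$ is injective on weights at least $2$.
\end{proposition}

\begin{proof}
Let $w$ be the Lyndon word of $u$, and let $w'$ be obtained by changing its last free letter $w_i$ to $0$. View rotations as binary numerals. The change lowers the rotation starting at position $1$ by $2^{n-i}$. For $1<s\le i$, it lowers the rotation starting at $s$ by the larger amount $2^{n-i+s-1}$. The former rotation was at least as large as the latter before the change, so it is strictly larger afterwards.

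Hence the Lyndon word of $[w']$ starts at one of the positions $i+1,\dots,n,1$. All of these lie in the new arch, which runs from $i$ around to the first free position of $w$. By Lemma~\ref{pairs}(2), any other arch through one of them lies inside the new arch.
\end{proof}

This brings us to the theorem of Hersh and Schilling.

\begin{theorem}\label{scd}
For every $n\ge1$, the map $\phi$ is well defined and its paths form a symmetric chain decomposition of $B_n/C_n$. That is, necklaces $u,v$ with $\rank(u)<\rank(v)$ lie on a common chain exactly when $u=\phi^r(v)$ for some $r$.
\end{theorem}

\begin{proof}
By Proposition~\ref{inverse}, the necklaces of nonnegative weight split into disjoint paths $u_0,u_1,\dots,u_k$, where $u_t=\phi(u_{t-1})$ and $u_k$ has weight $0$ or $1$. Extend each path by its mirror image:
\begin{equation}\label{chain}
u_0>u_1>\dots>u_k\ \ge\ u_k^*>\dots>u_1^*>u_0^*.
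\end{equation}
In the middle, $u_k^*=u_k$ if the weight is $0$, and $u_k^*=\phi(u_k)$ if it is $1$. By Lemma~\ref{pairs}(2), $u_t^*$ covers $u_{t-1}^*$. So \eqref{chain} is a symmetric chain. Since $*$ is a bijection from the necklaces of positive weight to those of negative weight, every necklace lies on exactly one such chain.

Again by Lemma~\ref{pairs}(2), the step from $u_t^*$ to $u_{t-1}^*$ undoes the pair created in the step from $u_{t-1}$ to $u_t$. Thus \eqref{chain} is exactly the descent from $u_0$ prescribed by $\phi$.
\end{proof}

\begin{example}
In Example~\ref{running}, the Lyndon word of the image $11100001110$ starts at position $8$. The arches through this position belong to $(7,8)$, $(6,9)$, $(5,10)$ and $(4,2)$, and the longest is indeed the new one. The full chain is
\[
[11110001110]>[11100001110]>[11000001110]>[10000001110].
\]
It extends no higher: by Proposition~\ref{inverse} the only possible preimage of its first element is $[11110001111]$, which $\phi$ sends to $[11111110000]$.
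\end{example}

\section{Alternative description and relation to crystals}\label{crystals}

Proposition~\ref{inverse} also gives the description, found in \cite[Section~3]{HS}, of a whole chain in terms of one word.

\begin{corollary}
Let $w$ be the Lyndon word of the top of a chain, with free positions $p_1<\dots<p_d$. The chain is obtained by changing the letters at $p_d,\dots,p_1$ to $0$, in this order.
\end{corollary}

\begin{proof}
We make all changes in $w$ without rotating it. The first is at $p_d$. Suppose that $t\ge1$ steps have changed $p_d,\dots,p_{d-t+1}$ and that the weight is still positive, so that $p_{t+1},\dots,p_{d-t}$ are free. By Proposition~\ref{inverse}, the current Lyndon word starts in the newest arch, which runs from $p_{d-t+1}$ to $p_t$. Its last free letter is therefore at $p_{d-t}$. Hence, with $k=\lfloor d/2\rfloor$, the steps from positive weight change $p_d,\dots,p_{k+1}$ and create pairs ending at $p_1,\dots,p_k$. Undoing these pairs changes $p_k,\dots,p_1$.
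\end{proof}

The usual crystal operator $f$ (see~\cite{HK}) forms pairs without wrapping around the circle, and then changes the last unpaired $1$ to a $0$. In the word $w$ above, the letters left unpaired in this way read $1^{b+d}0^b$ for some $b\ge 0$. Wrapping around pairs the $0$'s with the first $b$ of these $1$'s, so the last $d$ of them are at $p_1,\dots,p_d$. The chain is therefore $[w]>[fw]>\dots>[f^dw]$.

\section{Symmetric chains without Lyndon words}\label{gaps}

To obtain a decomposition from \eqref{chain}, we needed only an injective map on weights at least $2$ that changes a free $1$ to a $0$. Here is another such map. Call the possibly empty string between two consecutive free letters a {\it gap}. Let $\psi$ change a free $1$ that precedes a longest gap, with ties broken arbitrarily, once for each necklace.

\begin{proposition}\label{longest}
The map $\psi$ is injective on weights at least $2$.
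\end{proposition}

\begin{proof}
Each old arch lies in a gap, while the new arch consists of a longest gap and two more letters. So the new arch is the unique longest arch of $\psi(u)$, and changing its initial $0$ to a $1$ recovers $u$.
\end{proof}

The same argument proves Dhand's theorem. We encode chains by words $1^a0^{m-a}$, as is done in~\cite{Dh,DMT}.

\begin{corollary}[\cite{Dh}]
If a finite graded poset $P$ has a symmetric chain decomposition, then so does $P^n/C_n$.
\end{corollary}

\begin{proof}
Suppose $p\in P$ lies $a$ steps above the bottom of a chain $K$ of the decomposition, where $|K|=m+1$. Encode $p$ as the block $K1^a0^{m-a}$, in which the symbol $K$ serves as a separator. This block has weight $2a-m=2\,\rank(p)-\rank(P)$. The elements of $P^n/C_n$ become necklaces of $n$ blocks, and if two of these differ by changing one $1$ to a $0$, they form a cover relation. Skip the separators when forming pairs, but count them in the lengths of gaps and arches.

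No arch contains a free letter. Hence a $1$ directly after a free $1$ is free, as is a $0$ directly before a free $0$, and so $*$ takes blocks to blocks. A longest gap is nonempty, since every separator lies in a gap. The $1$ changed by $\psi$ is thus not directly followed by another $1$, so $\psi$ takes blocks to blocks too. Now Lemma~\ref{pairs}, Proposition~\ref{longest} and the construction \eqref{chain} apply unchanged.
\end{proof}

\end{document}
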